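\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\redub}{\mathrel{\hookrightarrow_B}}
\newcommand{\reduc}{\mathrel{\hookrightarrow_c}}
\newcommand{\cat}{{}^\frown}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\title{A short proof of the Borel reducibility Main Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moreno proved that if $\kappa=\lambda^+=2^\lambda$ and $2^{\mathfrak c}\leq\lambda=\lambda^{\omega_1}$, then isomorphism of models of size $\kappa$ is strictly simpler, in the sense of Borel reducibility, for a classifiable theory than for a non-classifiable one. We give a short proof, in which one explicit family of trees serves for all non-classifiable theories. The proof needs only $\kappa=\lambda^+=2^\lambda$ and $\lambda^\omega=\lambda$.
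\end{abstract}

\maketitle

\section{Introduction}

Shelah's Main Gap \cite{Sh90} separates the \emph{classifiable} countable complete theories, which are superstable and have neither the DOP nor the OTOP, from all the others. Friedman, Hyttinen, and Kulikov \cite{FHK} compared theories $T$ through the isomorphism relation $\cong_T$ on their models of an uncountable size $\kappa$. They asked whether this relation for a classifiable theory is always Borel reducible to the one for a non-classifiable theory.

After partial results in \cite{HKM} and \cite{Mor21}, Moreno \cite[Theorem A]{Mor23} answered the question positively for $\kappa=\lambda^+=2^\lambda$ with $2^{\mathfrak c}\leq\lambda=\lambda^{\omega_1}$. His reduction is continuous, and there is no Borel reduction in the opposite direction.

\subsection{Contributions}

We give a simpler proof of Moreno's theorem. Since $\lambda^{\omega_1}=\lambda$ implies $\lambda^\omega=\lambda$, the following statement contains it.

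\begin{thma}[Borel reducibility Main Gap]
Let $\kappa=\lambda^+=2^\lambda$ and $\lambda^\omega=\lambda$. For every classifiable $T_1$ and every non-classifiable $T_2$,
$${\cong_{T_1}}\reduc{\cong_{T_2}}\quad\text{and}\quad{\cong_{T_2}}\not\redub{\cong_{T_1}}.$$
\end{thma}

As in the earlier work, the reduction passes through the relation $=^2_\omega$ of equality modulo the non-stationary ideal at cofinality $\omega$. The classifiable side was settled in \cite{FHK} and \cite{HKM}. The difficulty lies on the other side.

\begin{thmb}
Let $\kappa=\lambda^+=2^\lambda$ and $\lambda^\omega=\lambda$. For every non-classifiable $T$, ${=^2_\omega}\reduc{\cong_T}$.
\end{thmb}

For superstable theories with the DOP, a reduction from $=^2_\omega$ and the sufficiency of $\lambda^\omega=\lambda$ in Theorem A were left open in \cite[Sections 1.1 and 1.2]{Mor23}.

The proof in \cite{Mor23} constructs an $\varepsilon$-dense, $({<}\kappa)$-stable, $(\kappa,\varepsilon)$-nice, $\kappa$-colorable linear order, then coloured trees, and then ordered coloured trees that merge the two. Its isomorphisms come from two back-and-forth constructions of length $\kappa$. The DOP requires trees of uncountable height, and the stable unsuperstable case is imported from \cite{Mor21}.

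We replace all of this by trees that contain every finite sequence from a fixed linear order $J$, and in which changing finitely many entries of a branch gives another branch. This invariance has two consequences. First, the isomorphisms between the trees can be written down by switching between just two automorphisms of $J$. Second, each tree has so many automorphisms that the infinitary formulas arising from the DOP and the OTOP can be treated like first-order ones.

\subsection{Assumptions}

From now on $\lambda$ is infinite, $\kappa=\lambda^+=2^\lambda$, and $\lambda^\omega=\lambda$. Hence $\kappa^{<\kappa}=\kappa$ and $\cf(\lambda)>\omega$. Theories are complete, first-order, have infinite models, and have a countable relational vocabulary $\tau$. Limit ordinals are non-zero, and $S^\kappa_\omega=\{\delta<\kappa\mid\cf(\delta)=\omega\}$.

The topology of $2^\kappa$ is generated by the sets $[\zeta]=\{f\mid\zeta\subseteq f\}$ for $\zeta\in2^{<\kappa}$. Closing these sets under complements and unions of size $\kappa$ gives the \emph{$\kappa$-Borel} sets. A \emph{reduction} of $E$ to $E'$ is a map $G$ such that $f\mathrel{E}g\Leftrightarrow G(f)\mathrel{E'}G(g)$. We write $E\reduc E'$ if there is a continuous reduction, and $E\redub E'$ if there is one under which open sets have $\kappa$-Borel preimages.

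We write $f=^2_\omega g$ if $f$ and $g$ agree on $C\cap S^\kappa_\omega$ for some club $C\subseteq\kappa$. Through a fixed bijection $\kappa^{<\omega}\to\kappa$, each element of $2^\kappa$ codes the relations of a $\tau$-structure on $\kappa$. Two codes are $\cong_T$-related if they code isomorphic models of $T$, or if neither codes a model of $T$. Coding in $\kappa^\kappa$, as in \cite{Mor23}, gives a continuously bireducible relation.

\subsection{Related work}

Theorem A will follow from Theorem B and the next three facts, which play the same role in \cite{Mor23}.

\begin{fact}[{Shelah, \cite{Sh10}}]\label{diamond}
If $\kappa=\lambda^+=2^\lambda$ and $\cf(\lambda)>\omega$, then $\diamondsuit(S^\kappa_\omega)$ holds.
\end{fact}

\begin{fact}[{Hyttinen-Kulikov-Moreno, \cite[Lemma 2]{HKM}}]\label{classred}
Under $\diamondsuit(S^\kappa_\omega)$, every classifiable $T$ satisfies ${\cong_T}\reduc{=^2_\omega}$.
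\end{fact}

\begin{fact}[{Friedman-Hyttinen-Kulikov, \cite[Theorem 77]{FHK}}]\label{notred}
No classifiable $T$ satisfies ${=^2_\omega}\redub{\cong_T}$.
\end{fact}

The proof of Theorem B quotes only the classical existence theorems for Ehrenfeucht-Mostowski models, Facts \ref{unsup} and \ref{order}.

Several ideas in that proof are borrowed. Orders with property (2) of Lemma \ref{P}, and the induction that proves it, appear in Hyttinen-Shelah \cite[2.8--2.11]{HS}. Placing copies of all small patterns in a tree, so that they absorb a non-stationary error, is the idea behind the coloured trees of Hyttinen-Kulikov \cite{HK}. The coding of trees by linear orders and the counting argument in Theorem \ref{isothm} come from Shelah's non-structure theory; see \cite{Sh87}, \cite{HT}, and \cite[Section 4]{Mor23}. Lemma \ref{zeroone} is the usual argument that the club filter lacks the Baire property \cite{HaS}. We do not consider inaccessible $\kappa$, for which see \cite{Mor23} and \cite{FM}.

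\subsection{Outline}

Section \ref{orders} constructs the order $J$, and Section \ref{trees} the trees. Section \ref{models} turns the trees into models and decides when two of these are isomorphic. Section \ref{reducibility} deduces Theorems A and B.

\section{Linear orders}\label{orders}

Products are ordered lexicographically, so $\alpha\times P$ consists of $\alpha$ consecutive copies of $P$. We start with a form of Lindenbaum's Cantor-Bernstein theorem for linear orders (see \cite{Erv}).

\begin{lemma}[Lindenbaum]\label{lind}
Let $X$ be a convex subset of a linear order $P$. If $X$ has an initial segment and a final segment that are isomorphic to $P$, then $X\cong P$.
\end{lemma}

\begin{proof}
Suppose $P=L+P'+R$ and $h\colon P\to P'$ is an isomorphism. The set $U=L\cup h[L]\cup h^2[L]\cup\cdots$ is an initial segment of $P$, and $h$ maps $P\setminus U$ onto $P'\setminus U$. Together with the identity on $U$, this gives $P\cong L+P'$. So deleting everything to the right of a convex copy of $P$ does not change the order type. By symmetry, neither does deleting everything to its left. One deletion of each kind leaves $X$.
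\end{proof}

\begin{lemma}\label{P}
There is a dense linear order $P$ of size $\lambda$, without endpoints, such that:
\begin{enumerate}
\item every isomorphism between finite suborders of $P$ extends to an automorphism of $P$;
\item $(\alpha+1)\times P\cong P$ for all $\alpha<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the lexicographically ordered set of finite words over the alphabet $\lambda+1$ that end with the letter $1$ and contain no other $1$. If a word $\sigma$ contains no $1$, then the elements of $P$ that begin with $\sigma$ form a convex copy $P_\sigma$ of $P$. Below, exponents denote repetition of a letter.

(1) Let $w=\sigma1\in P$. The sets $P_{\sigma20^n}$, $n<\omega$, are initial segments of $(w,+\infty)$ with empty intersection. The sets $P_{\sigma0\lambda^n}$ are final segments of $(-\infty,w)$ with empty intersection. The sets $P_{0^n}$ and $P_{\lambda^n}$ do the same at the two ends of $P$. So every open interval of $P$, bounded or not, begins and ends with a copy of $P$. By Lemma \ref{lind}, all these intervals are isomorphic to $P$. Hence $P$ is dense without endpoints, and a finite isomorphism can be extended interval by interval.

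(2) If $\alpha\leq\lambda$, apply Lemma \ref{lind} to $\bigcup_{\beta\leq\alpha}P_{\langle2+\beta\rangle}$. For $\lambda<\alpha<\kappa$ we use induction. Split $\alpha$ into $\rho=\cf(\alpha)\leq\lambda$ consecutive intervals, each with a last element ($\rho=1$ if $\alpha$ is a successor). The induction hypothesis gives $\alpha\times P\cong\rho\times P$, so $(\alpha+1)\times P\cong(\rho+1)\times P\cong P$.
\end{proof}

Put $J=\kappa\times P$ and $J_\alpha=\alpha\times P$. We call the sets $\{\alpha\}\times P$ \emph{blocks}. The order $J$ is dense without endpoints, and has the following properties.
\begin{itemize}
\item[(J1)] Every isomorphism between finite suborders of $J$ extends to an automorphism of $J$.
\item[(J2)] If $W\subseteq\kappa$ has a last element, then $W\times P\cong P$.
\end{itemize}
For (J1), work inside a large enough $J_{\alpha+1}\cong P$ and use the identity above it.

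\section{Trees}\label{trees}

\subsection{Ordered trees}

By a \emph{tree} we mean a subset of $J^{\leq\omega}$ closed under initial segments. It is \emph{finitely generated} if it consists of the initial segments of finitely many sequences. Isomorphisms of trees must preserve the initial segment relation, and also the order that $J$ induces on the immediate successors of each node. Given an automorphism $h_\nu$ of $J$ for each $\nu\in J^{<\omega}$, the formula
\begin{equation}\label{wreath}
\pi(x)(n)=h_{x\restriction n}(x(n))
\end{equation}
defines an automorphism $\pi$ of the tree $J^{\leq\omega}$.

For $\omega$-sequences, $x=^*y$ means that $x(n)=y(n)$ for all large $n$. A \emph{tail set} in $I^\omega$ is a subset closed under $=^*$. Since $|P^\omega|=\lambda$ and $2^\lambda=\kappa$, we can list the tail sets in $P^\omega$ as $\langle Z_\beta\mid\beta<\kappa\text{ a limit}\rangle$, with each one occurring $\kappa$ times. We say that $x\in J^\omega$ \emph{converges} to a limit ordinal $\delta$ if, for each $\alpha<\delta$, $x(n)\in J_\delta\setminus J_\alpha$ for all large $n$. In that case $\delta\in S^\kappa_\omega$.

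\begin{defn}\label{Af}
For $f\in2^\kappa$, let $A_f=J^{<\omega}\cup B_f$, where $B_f$ is the set of sequences $x=\langle(\alpha_n,p_n)\mid n<\omega\rangle\in J^\omega$ such that either
\begin{itemize}
\item[(i)] $x$ converges to some $\delta$ with $f(\delta)=1$; or
\item[(ii)] for some limit $\beta$, $\alpha_n=\beta+2$ for all large $n$, and $\langle p_n\mid n<\omega\rangle\in Z_\beta$.
\end{itemize}
\end{defn}

Thus $B_f$ is a non-empty tail set. Clause (i) records $f$, while clause (ii) does not depend on $f$.

\begin{lemma}\label{homog}
Every isomorphism $p\colon X\to Y$ between finitely generated subtrees of $A_f$ extends to an automorphism of $A_f$.
\end{lemma}

\begin{proof}
A finite $\nu\in X$ has finitely many immediate successors in $X$. By (J1), there is an automorphism $h_\nu$ of $J$ such that $p(\nu\cat s)=p(\nu)\cat h_\nu(s)$ whenever $\nu\cat s\in X$. For $\nu\notin X$, let $h_\nu$ be the identity. The map $\pi$ given by \eqref{wreath} extends $p$.

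Let $x\in J^\omega$. If $x\in X$, then $x$ and $\pi(x)=p(x)$ both belong to $B_f$. If $x\notin X$, then only finitely many initial segments of $x$ belong to $X$, so $\pi(x)=^*x$. In both cases $x\in B_f\Leftrightarrow\pi(x)\in B_f$.
\end{proof}

\subsection{The isomorphism of trees}

\begin{lemma}\label{treeiso}
If $f=^2_\omega g$, then $A_f\cong A_g$.
\end{lemma}

\begin{proof}
Let $C$ be a club such that $f$ and $g$ agree on $C\cap S^\kappa_\omega$. We say that an isomorphism $h\colon I\to I'$ between suborders of $J$ \emph{carries $B_f$ to $B_g$} if $x\in B_f\Leftrightarrow h\circ x\in B_g$ for all $x\in I^\omega$. For $\xi$ zero or a limit and $n<\omega$, put
$$u(\xi+n)=\xi+4n+3,\qquad v(\xi+n)=\xi+4n+5.$$
The maps $u,v\colon\kappa\to\kappa$ are strictly increasing, their ranges are disjoint sets of odd ordinals, and $u(i),v(i)>i+1$.

\smallskip
\noindent\textbf{Step 1: cutting $J$ into intervals.}
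We choose a strictly increasing continuous sequence $\langle\delta_i\mid i<\kappa\rangle$ with $\delta_0=0$ so that, writing $I_i=(\delta_i,\delta_{i+1})\times P$:
\begin{itemize}
\item[(a)] $\delta_\xi\in C$ for every limit $\xi$, and no $\delta_i$ has the form $\beta+2$ with $\beta$ a limit;
\item[(b)] for each $i$, some isomorphism $I_i\to I_{u(i)}$ carries $B_f$ to $B_g$, and some isomorphism $I_i\to I_{v(i)}$ carries $B_g$ to $B_f$.
\end{itemize}
At an odd stage $j$, take a limit $\beta$ such that $C$ meets $(\delta_{j-1},\beta)$, and put $\delta_j=\beta+1$ and $\delta_{j+1}=\beta+3$. This secures (a), makes every $I_i$ isomorphic to $P$ by (J2), and gives $I_j=\{\beta+2\}\times P$. If $j=u(i)$, then $I_i$ is already defined. In that case fix an isomorphism $I_i\to P$, and choose $\beta$ so that $Z_\beta$ is the image of the tail set $B_f\cap I_i^\omega$. If $j=v(i)$, do the same with $B_g\cap I_i^\omega$. Clause (ii) of Definition \ref{Af} now gives (b).

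\smallskip
\noindent\textbf{Step 2: two automorphisms of $J$.}
The union of the isomorphisms $I_i\to I_{u(i)}$ extends to an automorphism $h_0$ of $J$. Indeed, it only remains to map each block $\{\delta_i\}\times P$ onto $[\delta_{i'},\delta_{u(i)}]\times P$, where $i'=\sup_{j<i}(u(j)+1)$, and (J2) allows this. In the same way, the union of the isomorphisms $I_i\to I_{v(i)}$ extends to an automorphism; let $h_1$ be its inverse. Since $u$ and $v$ map every limit ordinal cofinally into itself,
\begin{equation}\label{cuts}
h_0[J_{\delta_\xi}]=h_1[J_{\delta_\xi}]=J_{\delta_\xi}\quad\text{for every limit }\xi.
\end{equation}

The Cantor-Bernstein construction for $u$ and $v$ gives a set $E\subseteq\kappa$ such that $\kappa\setminus E=v[\kappa\setminus u[E]]$. Put $X_0=\bigcup_{i\in E}I_i$ and $X_1=\bigcup_{i\notin E}I_i$. Then
$$h_0[X_0]=\bigcup_{i\in u[E]}I_i\quad\text{and}\quad h_1[X_1]=\bigcup_{i\notin u[E]}I_i.$$
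Moreover, $h_k$ maps each $I_i\subseteq X_k$ onto some $I_j$, carrying $B_f$ to $B_g$.

\smallskip
\noindent\textbf{Step 3: switching between them.}
For $x\in J^{\leq\omega}$, define $y=\pi(x)$ by
$$y(n)=h_{k_n}(x(n)),\qquad k_0=0,\qquad
k_{n+1}=\begin{cases}k_n&\text{if }x(n)\in X_{k_n},\\1-k_n&\text{otherwise.}\end{cases}$$
The test $x(n)\in X_{k_n}$ is equivalent to $y(n)\in h_{k_n}[X_{k_n}]$. Since $k_n$ depends only on $x\restriction n$, the map $\pi$ has the form \eqref{wreath}. It remains to show that $x\in B_f\Leftrightarrow y\in B_g$ for infinite $x$.

Suppose first that $x$ or $y$ eventually stays in a single $I_i$. Then for some $k$, either $x$ eventually stays in $X_k$ or $y$ eventually stays in $h_k[X_k]$. From that point on, the test succeeds when $k_n=k$ and fails when $k_n=1-k$. Hence $k_n=k$ for all large $n$, and $y=^*h_k\circ x$. It follows that $x$ eventually stays in one interval $I_j\subseteq X_k$, on which $h_k$ carries $B_f$ to $B_g$. As these are tail sets, $x\in B_f\Leftrightarrow y\in B_g$.

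Suppose now that neither sequence eventually stays in a single $I_i$. Then neither satisfies clause (ii), by (a), and neither converges to an ordinal other than a $\delta_\xi$ with $\xi$ a limit. By \eqref{cuts}, $x$ converges to such a $\delta_\xi$ if and only if $y$ does. In that case $\delta_\xi\in C\cap S^\kappa_\omega$, so $f(\delta_\xi)=g(\delta_\xi)$. Again $x\in B_f\Leftrightarrow y\in B_g$.
\end{proof}

\section{Ehrenfeucht-Mostowski models}\label{models}

Fix a non-classifiable theory $T$. It is covered by one of the following two facts. The first includes the unstable theories.

\begin{fact}[{Shelah, \cite[VII \S3]{Sh90}; see \cite[Theorem 2.7]{HS}}]\label{unsup}
Let $T$ be unsuperstable. There are first-order $\tau$-formulas $\varphi_n$, $n<\omega$, and a model $\N$ of a countable Skolemization of $T$, generated by finite tuples $a_x$, $x\in J^{\leq\omega}$, such that:
\begin{enumerate}
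\item the atomic type of $a_{x_1}\cat\cdots\cat a_{x_m}$ depends only on the atomic type of $(x_1,\ldots,x_m)$ with respect to initial segments, meets, levels, and the lexicographic order;
\item for $x\in J^\omega$ and $s\in J$, $\N\models\varphi_n(a_x,a_{(x\restriction n)\cat s})$ if and only if $s=x(n)$.
\end{enumerate}
\end{fact}

\begin{fact}[{Shelah; see Hyttinen-Tuuri, \cite[Theorems 6.1 and 6.6]{HT}}]\label{order}
Let $T$ be superstable with the DOP or the OTOP, and let $l$ be a dense linear order. There are a formula $\psi\in L_{\omega_1\omega_1}(\tau)$ and a model of $T$ in a vocabulary $\tau^1\supseteq\tau$ of size at most $\omega_1$, generated by finite tuples $c_z$, $z\in l$, such that:
\begin{enumerate}
\item the sequence $\langle c_z\mid z\in l\rangle$ is order indiscernible for atomic $\tau^1$-formulas;
\item $\psi(c_z,c_{z'})$ holds in the model if and only if $z<z'$.
\end{enumerate}
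\end{fact}

\subsection{Constructing the models}

\begin{defn}
A \emph{tree model} is a structure $\N$ in a vocabulary $\tau^1\supseteq\tau$ of size at most $\lambda$, generated by finite tuples $a_x$, $x\in J^{\leq\omega}$, with the following property. For every isomorphism of trees $p\colon X\to Y$, the assignment $a_x\mapsto a_{p(x)}$ extends to an isomorphism between the substructures generated by $\{a_x\mid x\in X\}$ and $\{a_y\mid y\in Y\}$.

We write $\M(X)$ for the $\tau$-reduct of the substructure generated by $\{a_x\mid x\in X\}$, and put $\M_f=\M(A_f)$.
\end{defn}

The formula $\psi$ of Fact \ref{order} might change its meaning when the index order changes. The next lemma lets us check its meaning for a single $f$.

\begin{lemma}\label{zeroone}
If a $\kappa$-Borel set $X\subseteq2^\kappa$ is a union of $=^2_\omega$-classes, then $X=\emptyset$ or $X=2^\kappa$.
\end{lemma}

\begin{proof}
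Consider the sets that agree with an open set on an intersection of $\kappa$ dense open sets. They are closed under complements and unions of size $\kappa$, so $X$ is one of them. Replacing $X$ by its complement if necessary, we obtain $\zeta_0\in2^{<\kappa}$ and dense open sets $U_i$ such that $[\zeta_0]\cap\bigcap_{i<\kappa}U_i\subseteq X$.

Given any $f\in2^\kappa$, choose $\zeta_{i+1}\supseteq\zeta_i\cat f(\dom\zeta_i)$ with $[\zeta_{i+1}]\subseteq U_i$, and take unions at limits. Then $\bigcup_{i<\kappa}\zeta_i$ belongs to $X$ and agrees with $f$ on the club $\{\dom\zeta_i\mid i<\kappa\}$. So $f\in X$.
\end{proof}

\begin{lemma}\label{construction}
There are a tree model $\N$ and formulas $\varphi_n\in L_{\omega_1\omega_1}(\tau)$ such that every $f\in2^\kappa$ satisfies:
\begin{itemize}
\item[$(*)_f$] $\M_f\models T$, and for all $x\in B_f$, $n<\omega$, and $s\in J$,
$$\M_f\models\varphi_n(a_x,a_{(x\restriction n)\cat s})\iff s=x(n).$$
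\end{itemize}
\end{lemma}

\begin{proof}
For unsuperstable $T$ this follows from Fact \ref{unsup}, because Skolem hulls are elementary substructures. So suppose that Fact \ref{order} applies.

Add a point $\infty$ above $J$. For a tree $X$, let $l(X)$ consist of the non-empty $x\in X$ and the sequences $\nu\cat\infty$ for finite non-empty $\nu\in X$. Order it lexicographically, with each sequence below its proper extensions. An isomorphism $X\to Y$ of trees induces an isomorphism $l(X)\to l(Y)$, and an infinite $x$ extends $\nu$ exactly when $\nu<x<\nu\cat\infty$.

Fix one $f_0\in2^\kappa$. The order $l(A_{f_0})$ is dense without endpoints, because $J$ is and $J^{<\omega}\subseteq A_{f_0}$. Apply Fact \ref{order} to this order. By stretching the indiscernible sequence, extend the resulting model to a $\tau^1$-structure $\N$ generated by an atomically indiscernible sequence $\langle c_z\mid z\in l(J^{\leq\omega})\rangle$. Let $a_x=c_x$ for infinite $x$, let $a_\nu=(c_\nu,c_{\nu\cat\infty})$ for finite non-empty $\nu$, and let $a_\emptyset$ be the empty tuple. Since $\omega_1\leq\lambda$, this makes $\N$ a tree model. Let $\varphi_n(a_x,a_\nu)$ be
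$$\psi(c_\nu,c_x)\wedge\psi(c_x,c_{\nu\cat\infty}).$$
Then $(*)_{f_0}$ holds.

The set of $f$ satisfying $(*)_f$ is a union of $=^2_\omega$-classes by Lemma \ref{treeiso}. By Lemma \ref{zeroone}, it suffices to show that it is $\kappa$-Borel. Whether $x\in A_f$ depends on at most one value of $f$, so $\{f\mid b\in\M_f\}$ is open for each $b\in\N$. By induction on $\theta\in L_{\omega_1\omega_1}(\tau)$, the set
$$\{f\mid\bar b\text{ lies in }\M_f\text{ and }\M_f\models\theta(\bar b)\}$$
is $\kappa$-Borel for every countable tuple $\bar b$ from $\N$; an existential quantifier gives a union over at most $\kappa^\omega=\kappa$ tuples. Since $|J^\omega|=\kappa$, the statement $(*)_f$ is a conjunction of $\kappa$ many $\kappa$-Borel conditions on $f$.
\end{proof}

\subsection{The isomorphism theorem}

Fix $\N$ and $\varphi_n$ as in Lemma \ref{construction}.

\begin{thm}\label{isothm}
For all $f,g\in2^\kappa$, $f=^2_\omega g$ if and only if $\M_f\cong\M_g$.
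\end{thm}

\begin{proof}
The forward direction follows from Lemma \ref{treeiso}. For the converse, suppose that $F\colon\M_f\to\M_g$ is an isomorphism and that $f=^2_\omega g$ fails. By symmetry, we may assume that $S=\{\delta\in S^\kappa_\omega\mid f(\delta)=1,\ g(\delta)=0\}$ is stationary.

For $x\in A_f$, write $F(a_x)=\bar\mu_x(a_{\bar w_x})$. Here $\bar\mu_x$ is a tuple of $\tau^1$-terms, $\bar w_x$ is a finite tuple from $A_g$, and $a_{\bar w_x}$ is the concatenation of the corresponding generators. Let $D_x\subseteq J$ be the countable set of all entries of the sequences in $\bar w_x$.

For $\alpha<\kappa$ and immediate successors $\nu,\nu'$ of the same node, put $\nu\sim_\alpha\nu'$ if $\bar\mu_\nu=\bar\mu_{\nu'}$ and there is an order isomorphism $e\colon D_\nu\to D_{\nu'}$ such that:
\begin{itemize}
\item applied entry by entry, $e$ sends $\bar w_\nu$ to $\bar w_{\nu'}$;
\item $e$ and $e^{-1}$ fix all points of $J_\alpha$ in their domains.
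\end{itemize}
Among the immediate successors of a given node, the class of $\nu$ is determined by $\bar\mu_\nu$, the lengths of the sequences in $\bar w_\nu$, the order pattern of their entries, and the positions and values of the entries in $J_\alpha$. So there are at most $\lambda^\omega=\lambda$ classes. Closing off in $\omega$ steps, we find a limit ordinal $r(\alpha)$ with $\alpha<r(\alpha)<\kappa$ such that for every $\sigma\in J_{r(\alpha)}^{<\omega}$:
\begin{itemize}
\item $D_\sigma\subseteq J_{r(\alpha)}$;
\item each immediate successor of $\sigma$ is $\sim_\alpha$-equivalent to one in $J_{r(\alpha)}^{<\omega}$.
\end{itemize}
Choose $\delta\in S$ closed under $r$. Then $D_\sigma\subseteq J_\delta$ for all $\sigma\in J_\delta^{<\omega}$. Choose $x\in J_\delta^\omega$ converging to $\delta$. Since $f(\delta)=1$, we have $x\in B_f$.

Since $g(\delta)=0$, each element of $A_g$ is finite, or eventually stays in one block, or converges to an ordinal other than $\delta$. In each case, those of its entries that lie in $J_\delta$ are bounded in $J_\delta$. Hence there is $\alpha<\delta$ such that
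\begin{equation}\label{gap}
D_x\cap(J_\delta\setminus J_\alpha)=\emptyset.
\end{equation}
Let $n$ be least with $x(n)\notin J_{r(\alpha)}$, and let $\nu=x\restriction(n+1)$. There is $\nu'\in J_{r(\alpha)}^{<\omega}$ with $\nu\sim_\alpha\nu'$, witnessed by some $e$. Then $\nu'\neq\nu$, so $(*)_f$ gives
\begin{equation}\label{differ}
\M_g\models\varphi_n(F(a_x),F(a_\nu))\wedge\neg\varphi_n(F(a_x),F(a_{\nu'})).
\end{equation}

As $D_\nu\cup D_{\nu'}\subseteq J_\delta$, the map $e$ moves points only within the convex set $J_\delta\setminus J_\alpha$. By \eqref{gap}, the union of $e$ and the identity on $D_x$ is a strictly increasing function. Applied entry by entry, it gives an isomorphism between finitely generated subtrees of $A_g$ that fixes $\bar w_x$ and sends $\bar w_\nu$ to $\bar w_{\nu'}$. By Lemma \ref{homog}, this extends to an automorphism of $A_g$. The induced automorphism of $\M_g$ fixes $F(a_x)$ and sends $F(a_\nu)$ to $F(a_{\nu'})$. This contradicts \eqref{differ}.
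\end{proof}

\section{Generalized Borel reducibility}\label{reducibility}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{isothm}, it is enough to code the models $\M_f$ continuously. Every $s\in J$ is the first entry of an element of $B_f$, so the tuples $a_{\langle s\rangle}$ are distinct by $(*)_f$. Thus $|\M_f|=\kappa$.

The model $\M_f$ is the increasing union of the structures $\M_{f,\alpha}=\M(A_f\cap J_\alpha^{\leq\omega})$, $\alpha<\kappa$. Each $\M_{f,\alpha}$ has size at most $\lambda^\omega=\lambda$ and depends only on $f\restriction(\alpha+1)$. Order the elements $b\in\M_f$ by the least $\alpha$ with $b\in\M_{f,\alpha}$, and break ties by a fixed well-ordering of $\N$. This order has type $\kappa$. Let $e_f\colon\kappa\to\M_f$ be its enumeration, and let $G(f)$ be the code of the structure on $\kappa$ that $e_f$ maps isomorphically onto $\M_f$, with $0$ at the unused coordinates.

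The relations of $\M_f$ are inherited from $\N$, so any proper initial segment of $G(f)$ is determined by $e_f\restriction\beta$ for some $\beta<\kappa$. Choose $\alpha$ with $e_f[\beta]\subseteq\M_{f,\alpha}$. Then $e_g\restriction\beta=e_f\restriction\beta$ for every $g\in[f\restriction(\alpha+1)]$. So $G$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem A]
Facts \ref{diamond} and \ref{classred} and Theorem B give
$${\cong_{T_1}}\reduc{=^2_\omega}\reduc{\cong_{T_2}}.$$
If ${\cong_{T_2}}\redub{\cong_{T_1}}$, then composing with the second of these reductions gives ${=^2_\omega}\redub{\cong_{T_1}}$. This contradicts Fact \ref{notred}.
\end{proof}

\end{document}
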